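\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Greg}{\Gamma^*_{\mathrm{reg}}}
\newcommand{\Gth}{\Gamma^*_{\mathrm{th}}}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Duality of moduli without a Poincar\'e inequality]{Duality of moduli in regular metric spaces without a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lohvansuu and Rajala proved that connecting paths and separating surfaces have dual moduli in complete Ahlfors $Q$-regular spaces with a weak $1$-Poincar\'e inequality. We show that no Poincar\'e inequality is needed if the surfaces are taken to be locally Ahlfors $(Q-1)$-regular. The optimal duality constants are $1$ and $Q^Q/(Q-1)^{Q-1}$. Under the $1$-Poincar\'e inequality the same bounds hold for the family of all separating surfaces. As a consequence, surface moduli characterize quasiconformal maps between arbitrary complete $Q$-regular spaces.
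\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete metric space and let $Q>1$. We use Hausdorff measures without normalizing factors, so that $\Ha^\alpha$ is built from the sums $\sum_i(\diam A_i)^\alpha$, and we write
\[
s=Q-1,\qquad \mu=\Ha^Q,\qquad \Ha=\Ha^{s}.
\]
We assume that $X$ has more than one point and is \emph{Ahlfors $Q$-regular}: $\mu(B(x,r))$ is comparable to $r^Q$ for $x\in X$ and $0<r<\diam X$.

Following Fuglede \cite{Fuglede}, the $p$-modulus of a family of paths or surfaces is $\inf\int_X\rho^p\,d\mu$, taken over the \emph{admissible} Borel functions $\rho\colon X\to[0,\infty]$. These satisfy $\int_\gamma\rho\,ds\geq1$ for each rectifiable path $\gamma$, respectively $\int_S\rho\,d\Ha\geq1$ for each surface $S$, of the family. We put $p^*=p/(p-1)$, and read $(\modd_\infty)^{1/\infty}$ as the infimum of $\|\rho\|_{L^\infty(\mu)}$.

A \emph{condenser} $(E,F;G)$ consists of a bounded open set $G\subset X$ and disjoint nonempty compact sets $E,F\subset G$. Let $\Gamma=\Gamma(E,F;G)$ be the family of rectifiable paths from $E$ to $F$ in $G$. Let $\Gamma^*=\Gamma^*(E,F;G)$ be the family of relatively closed sets $S\subset G$ with $\Ha(S)<\infty$ that \emph{separate}: $G\setminus S$ is the union of two disjoint open sets, one containing $E$ and the other $F$. We call $S\in\Gamma^*$ \emph{regular} if for every compact $K\subset G$ there are $C,R>0$ such that
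\begin{equation}\label{eq:regular}
C^{-1}r^{Q-1}\leq\Ha(S\cap B(x,r))\leq Cr^{Q-1}\qquad(x\in S\cap K,\ 0<r\leq R).
\end{equation}
The regular surfaces form the family $\Greg=\Greg(E,F;G)$.

The duality of $\Gamma$ and $\Gamma^*$ in $\R^n$ is due to Gehring \cite{Gehring} and Ziemer \cite{Ziemer}. Lohvansuu and Rajala \cite{LR} showed that if $X$ supports a weak $1$-Poincar\'e inequality and $1<p<\infty$, then $(\modd_p\Gamma)^{1/p}(\modd_{p^*}\Gamma^*)^{1/p^*}$ lies between two constants that depend on the regularity and Poincar\'e constants. They also showed that a $(1+\eps)$-Poincar\'e inequality is not enough, because a set of zero $\Ha$-measure may then block a path family of positive modulus. Our main result is that for regular surfaces duality never fails.

\begin{theorem}\label{thm:main}
Let $X$ be a complete Ahlfors $Q$-regular space, $Q>1$, and let $1\leq p<\infty$. Then every condenser satisfies
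\begin{equation}\label{eq:main}
1\leq(\modd_p\Gamma)^{\frac1p}\,(\modd_{p^*}\Greg)^{\frac1{p^*}}\leq\kappa_Q:=\frac{Q^Q}{(Q-1)^{Q-1}},
\end{equation}
with the convention $0\cdot\infty=1$. For every $p$ and $Q$, both constants are the best possible in this class of spaces.

If $X$ also supports a weak $1$-Poincar\'e inequality, then \eqref{eq:main} holds with $\Gamma^*$ in place of $\Greg$ as well.
\end{theorem}

The last assertion recovers \cite[Theorem 1.1]{LR} with constants that depend on $Q$ alone.

Jones and Lahti \cite{JL} proved a duality theorem for perimeter measures, again under the $1$-Poincar\'e inequality. Without that inequality, Rajala \cite{Rajala} proved duality for quadrilaterals in upper $2$-regular metric planes. Eriksson-Bique and Poggi-Corradini \cite{EP}, improving on Rajala and Romney \cite{RR}, obtained the sharp lower bound for the family of all separating boundaries in compact spaces of finite $\Ha^Q$-measure. Their constant is $1$ in our normalization.

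These lower bounds come from level sets, which need not be regular. In fact it is not evident that $\Greg$ is nonempty, and most of our work goes into constructing regular surfaces that are almost as efficient as level sets.

A homeomorphism $f\colon X\to Y$ is (geometrically) \emph{quasiconformal} if it changes the $Q$-modulus of each path family by at most a fixed factor, in either direction. Theorem \ref{thm:main} gives a version of \cite[Corollary 1.2]{LR} with no Poincar\'e inequality.

\begin{corollary}\label{cor:qc}
A homeomorphism $f\colon X\to Y$ between complete Ahlfors $Q$-regular spaces is quasiconformal if and only if $\modd_{Q^*}\Greg(E,F;G)$ and $\modd_{Q^*}\Greg(fE,fF;fG)$ are comparable, uniformly over all condensers in $X$.
\end{corollary}

Section \ref{sec:prelim} collects the tools. In Section \ref{sec:results} we state the two halves of Theorem \ref{thm:main} and deduce the corollary. The lower bound is proved in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}. The examples of Section \ref{sec:examples} show that the constants are optimal and that neither half of Ahlfors regularity can be dropped.

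\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The space $X$ is proper and $\mu$ is doubling. A ball $B=B(x_B,r_B)$ is open, $\overline B(x,r)=\{y:d(x,y)\leq r\}$, and $N_r(A)$ is the open $r$-neighbourhood of $A$. We write $r_k=2^{-k}$ for integers $k\geq0$ and call $k$ the \emph{level} of $B(x,r_k)$. The sign $\simeq$ denotes comparability. A compact set $S$ is \emph{$s$-regular} if \eqref{eq:regular} holds for some $C$, all $x\in S$ and all $0<r\leq1$.

Consider a family of balls that is finite or has all its radii in $\{r_k\}$. Choosing greedily in order of decreasing radius, we obtain a countable disjoint subfamily such that each ball $B$ of the family meets a chosen ball $B'$ with $r_{B'}\geq r_B$. Then $x_B\in2B'$ and $B\subset3B'$. We call this a \emph{Vitali subfamily}.

\subsection{Lipschitz functions}
For a locally Lipschitz function $u$, let $\lip u(x)=\lim_{r\to0}\Lip(u|_{B(x,r)})$. This is an upper semicontinuous upper gradient of $u$. If $u\colon G\to\R$ is locally Lipschitz and $\rho\in L^1(G)$ is nonnegative and Borel, then
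\begin{equation}\label{eq:coarea}
\int_\R^*\int_{u^{-1}(t)}\rho\,d\Ha\,dt\leq\int_G\rho\,\lip u\,d\mu .
\end{equation}
This follows from Eilenberg's inequality $\int^*\Ha(A\cap u^{-1}(t))\,dt\leq\Lip(u|_A)\mu(A)$, see \cite[2.10.25]{Federer}. One splits $G$ into countably many Borel sets $A$ on which $\rho$ is almost constant and $\Lip(u|_A)\leq\lip u+\eps$.

Fix a condenser. Let $G_n=\{x\in G:\dist(x,X\setminus G)\geq1/n\}$, and let $\Gamma_n$ be the family of $n$-Lipschitz paths $[0,1]\to G_n$ from $E$ to $F$. It is compact in the uniform topology. The next lemma is a variant of results in \cite{EP,EP2}.

\begin{lemma}\label{lem:cap}
Let $1\leq p<\infty$. Then
\[
\lim_{n\to\infty}\modd_p\Gamma_n=\modd_p\Gamma=\inf_f\int_G(\lip f)^p\,d\mu<\infty,
\]
where $f\colon G\to[0,1]$ is locally Lipschitz with $f|_E=0$ and $f|_F=1$.
\end{lemma}

\begin{proof}
Let $M$ be the limit. Since $\chi_G/\dist(E,F)$ and each $\lip f$ are admissible for $\Gamma$, it suffices to show that the infimum is at most $M$.

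Adding $1/n$ to an admissible function of $\Gamma_n$ makes it admissible for all rectifiable paths from $E$ to $F$ in $G_n$. By the Vitali--Carath\'eodory theorem, these paths therefore have a lower semicontinuous admissible function $h\geq1/n$ with $\|h\|_{L^p(G_n)}\leq M^{1/p}+o(1)$ as $n\to\infty$. Take continuous functions $1/n\leq h_j\uparrow h$ on $G_n$, and set
\[
a_j(x)=\min\Big\{1,\ \inf\sum_ih_j(x_i)d(x_i,x_{i+1})\Big\},
\]
the infimum being over finite sequences in $G_n$ from $E$ to $x$ with steps at most $1/j$. Then $a_j$ is Lipschitz and $\lip a_j\leq h_j$. Moreover $\min_Fa_j\to1$, since otherwise the Arzel\`a--Ascoli theorem produces a path from $E$ to $F$ in $G_n$ with $\int_\gamma h\,ds<1$. These facts are proved in \cite[Section 3]{EP}, by an argument that does not use connectedness of $E$ or $F$. Taking $f_n=\min\{1,a_j/\min_Fa_j\}$ with $j$ large, we get Lipschitz functions $f_n\colon G_n\to[0,1]$ with the required values on $E$ and $F$ and with $\|\lip f_n\|_{L^p(G_n)}\leq M^{1/p}+o(1)$.

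Extend $f_n$ by zero. By Mazur's lemma, suitable convex combinations $v_n$ of $f_n,f_{n+1},\dots$ converge in $L^2(G)$, hence in $L^p(G)$, to a function $v$. Along a subsequence, the measures $(\lip v_n)^p\mu|_{\operatorname{int}G_n}$ converge vaguely in $G$ to a measure of mass at most $M$. Let $(\varphi_i)$ be a locally finite Lipschitz partition of unity in $G$ with compact supports. Put $f=\sum_i\varphi_iv_{n_i}$ with $n_i$ large. Then
\[
\lip f\leq\Big(\sum_i\varphi_i(\lip v_{n_i})^p\Big)^{1/p}+\sum_i|v_{n_i}-v|\lip\varphi_i .
\]
Thus $\|\lip f\|_p\leq M^{1/p}+\eps$ if the $n_i$ grow fast enough.
\end{proof}

\subsection{Weights}
Let $\M$ be the noncentered Hardy--Littlewood maximal operator. It is bounded on $L^q$ for $1<q\leq\infty$, and $\M h$ is always lower semicontinuous. By a \emph{weight} we mean a lower semicontinuous, locally integrable function $w\colon X\to(0,\infty]$ with $\M w\leq C_ww$ everywhere. Equivalently, $\fint_Bw\,d\mu\leq C_w\inf_Bw$ for all balls $B$. The measure $w\mu$ is then doubling. Positive linear combinations of weights with constant $C_w$ are weights with constant $C_w$.

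\begin{lemma}\label{lem:weights}
Let $1<q\leq\infty$, and let $\rho\in L^q(X)$ be nonnegative, Borel and zero outside $G$. There are weights $w_0\in L^q(X)$ and $v$, and a number $b>1$, such that $\rho^b\leq v$ and $\rho\leq w_0+\beta v$ everywhere, for every $\beta>0$.
\end{lemma}

\begin{proof}
We use Rubio de Francia's iteration. If $1<t<\infty$ and $h\in L^t$ is nonnegative, nonzero and lower semicontinuous, then $Rh=\sum_{k\geq0}(2\|\M\|_{L^t})^{-k}\M^kh$ is a weight in $L^t$ with $Rh\geq h$.

If $q<\infty$, take such a function $h\geq\rho$ in $L^q$ and fix $1<b<q$. Set $v=R(h^b)$ with $t=q/b$, and $w_0=v^{1/b}$. By Jensen's inequality $w_0$ is a weight.

If $q=\infty$, let $w_0=\|\rho\|_\infty+1$, $b=2$ and $v=Rh$. Here $h\in L^2$ is chosen with $h\geq\rho^2$ and with $h=\infty$ on the null set $\{\rho>w_0\}$.
\end{proof}

\subsection{Regular subsets}
Regular spaces contain regular subsets of all smaller dimensions \cite{MS,JJKRRS}. We need such subsets with control of an integral.

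\begin{lemma}\label{lem:cantor}
Let $B$ be a ball with $r_B\leq1$ and let $h\in L^1(B)$ be nonnegative and lower semicontinuous. There is a nonempty compact set $P\subset B$ such that $\Ha(P\cap B(x,r))\simeq r^s$ for $x\in P$ and $0<r\leq2r_B$, and
\[
\int_Ph\,d\Ha\leq Cr_B^s\fint_Bh\,d\mu .
\]
The constants depend only on $X$.
\end{lemma}

\begin{proof}
Let $\delta=N^{-1/s}$, where $N$ is a large integer. By \cite[Theorem 2.2]{HK} there are nested Borel partitions of $X$ into cubes, such that each cube of generation $j$ lies between concentric balls of radii $\delta^j/3$ and $2\delta^j$. For $j\geq0$, a child $D'$ of a cube $D$ satisfies $\mu(D')\leq C\delta^Q\mu(D)=C\delta\mu(D)/N$, with $C$ independent of $N$. Fix $N$ so that $C\delta\leq1$.

The mean value $h_D$ is then a convex combination of the values $h_{D'}$ with coefficients at most $1/N$. Hence the $N$ children with the smallest mean values satisfy $N^{-1}\sum h_{D'}\leq h_D$.

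Start from a cube $D_0$ of size comparable to $r_B$ with $\overline{D_0}\subset B$, and repeatedly select these $N$ children. Let $\sigma_n$ be the average of the measures $\mu|_D/\mu(D)$ over the $N^n$ cubes selected at step $n$. Let $\sigma$ be a weak limit of $(\sigma_n)$ and let $P$ be its support. By lower semicontinuity, $\int h\,d\sigma\leq h_{D_0}$.

The closure of a cube selected at step $n$ has $\sigma$-measure at least $N^{-n}=\delta^{ns}$, and a ball meets only boundedly many cubes of its own size. Thus $\sigma(B(x,r))\simeq(r/r_B)^s$ for $x\in P$ and $r\leq2r_B$. It follows that $\Ha|_P\simeq r_B^s\sigma$.
\end{proof}

\section{Main results}\label{sec:results}

Fix a condenser and an exponent $1\leq p<\infty$. We call $S\in\Gamma^*$ \emph{thick} if
\[
\liminf_{r\to0}r^{-s}\,\Ha(S\cap N_r(|\gamma|))>0\qquad\text{for every }\gamma\in\Gamma,
\]
where $|\gamma|$ is the image of $\gamma$. Let $\Gth$ be the family of thick surfaces. Every $\gamma\in\Gamma$ meets every $S\in\Gamma^*$, so $\Greg\subset\Gth$.

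\begin{theorem}\label{thm:lower}
We have $(\modd_{p^*}\Greg)^{1/p^*}\geq(\modd_p\Gamma)^{-1/p}$. In particular, the left side is infinite when $\modd_p\Gamma=0$.
\end{theorem}

\begin{theorem}\label{thm:upper}
If $\modd_p\Gamma>0$, then $(\modd_{p^*}\Gth)^{1/p^*}\leq\kappa_Q(\modd_p\Gamma)^{-1/p}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the two theorems, \eqref{eq:main} holds for every family between $\Greg$ and $\Gth$. Optimality is shown in Section \ref{sec:examples}. It remains to check that $\Gth=\Gamma^*$ under a weak $1$-Poincar\'e inequality.

Let $S\in\Gamma^*$, and let $U$ be the side of $G\setminus S$ that contains $E$. The Poincar\'e inequality implies the relative isoperimetric inequality
\[
\min\{\mu(B\cap U),\mu(B\setminus U)\}\leq Cr_B\,\Ha(\partial U\cap\lambda B)
\]
for balls with $\lambda B\subset\subset G$, where $C$ and $\lambda$ depend on $X$; see \cite{KL} and \cite[Lemma 5.1]{LR}. Let $\gamma\in\Gamma$ and let $r$ be small. The proportion of $U$ in $B(x,r)$ is $1$ at the initial point of $\gamma$ and $0$ at its end point. So there are $x,y\in|\gamma|$ with $d(x,y)<r$ at which it is at least $1/2$ and at most $1/2$, respectively. Taking $B=B(x,2r)$ and using $G\cap\partial U\subset S$, we obtain $\Ha(S\cap N_{2\lambda r}(|\gamma|))\geq cr^s$.
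\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qc}]
By Theorem \ref{thm:main}, the condition in the corollary holds exactly when $\modd_Q\Gamma(E,F;G)\simeq\modd_Q\Gamma(fE,fF;fG)$ for all condensers. Quasiconformal maps have this property.

Conversely, assume it. Let $\mathcal A(y,r)$ be the family of paths in $Y$ that meet both $\overline B(y,r)$ and $Y\setminus\overline B(y,2r)$. Each of them has a subpath joining $\overline B(y,r)$ to $\overline B(y,3r)\setminus B(y,2r)$ in $B(y,4r)$, and $r^{-1}\chi_{B(y,4r)}$ is admissible for these subpaths. Hence $\modd_Qf^{-1}\mathcal A(y,r)$ is bounded uniformly in $y$ and small $r$. By Williams \cite[Theorem 1.2]{Williams}, when $Y$ is $Q$-regular such a bound implies $\modd_Q\Gamma'\leq K\modd_Qf\Gamma'$ for all path families $\Gamma'$ in $X$. The same argument applies to $f^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

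The following statement takes the place of the coarea inequality.

\begin{proposition}\label{prop:surface}
Let $f\colon G\to[0,1]$ be locally Lipschitz with $f|_E=0$, $f|_F=1$ and $\lip f\in L^p(G)$. Then every nonnegative Borel function $\rho\in L^{p^*}(G)$ satisfies
\[
\inf_{S\in\Greg}\int_S\rho\,d\Ha\leq\int_G\rho\,\lip f\,d\mu .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $\rho\in L^{p^*}$ is admissible for $\Greg$, then the proposition and H\"older's inequality give $1\leq\|\rho\|_{p^*}\|\lip f\|_p$. Take the infimum over $f$ and apply Lemma \ref{lem:cap}.
\end{proof}

To prove the proposition, we first perturb $f$ so that its level sets are guarded by measures of small mass, in a sense defined below. We then cut away the places where these measures concentrate, which leaves a set with a packing bound. Finally we add Cantor sets where this set is too thin.

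\subsection{Flattening a Lipschitz function}
Making a Lipschitz function flat where few curves pass is an idea of Alberti, Cs\"ornyei and Preiss \cite{ACP}; see \cite{Bate} for metric spaces. We need a quantitative alternative that holds in all balls at once, and we obtain it from a fixed point argument.

\begin{lemma}\label{lem:flat}
Let $Y$ be a compact metric space with a finite Borel measure $m$. Let $f\colon Y\to\R$ be $1$-Lipschitz, $0<\eps<1$ and $\delta>0$. There are a $1$-Lipschitz function $u$ with $|u-f|\leq\delta$, and measures $\lambda_t$, $t\in\R$, of mass $\Lambda=18m(Y)/(\eps\delta)$, such that for every ball $B(x,r)$ of $Y$ either $u$ is $\eps$-Lipschitz on $B(x,r)$, or
\[
\lambda_{u(x)}(B(x,23r/\eps))\geq m(B(x,r))/r .
\]
\end{lemma}

\begin{proof}
We may assume that $m(Y)>0$. First fix a nonempty finite set $V\subset Y$ and a finite family $\mathcal B$ of balls of positive measure with centers in $V$. A \emph{chain} is a sequence $c=(y_0,\dots,y_n)$, $n\geq0$, of distinct points of $V$. Let $\Delta$ be the simplex of measures of mass $\Lambda$ on the finite set of chains. For $\pi\in\Delta$, let $\pi_B$ be the mass of the chains that meet $3B$.

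Fix a continuous function $\psi\colon[0,\infty)\to[\eps,1]$ equal to $\eps$ on $[0,2]$ and to $1$ on $[3,\infty)$. Define the cost of a step by
\[
\ell_\pi(y,z)=d(y,z)\min\big(\{1\}\cup\{\psi(r_B\pi_B/m(B)):y,z\in B\in\mathcal B\}\big).
\]
Let $\ell_\pi(c)$ be the total cost of the steps of $c$, and call $f(y_n)-f(y_0)-\ell_\pi(c)$ the \emph{gain} of $c$. It depends continuously on $\pi$. Assign to $\pi$ the set of measures in $\Delta$ that are concentrated on chains of maximal gain. This correspondence has a closed graph and nonempty convex values, so by Kakutani's theorem \cite{Kakutani} it has a fixed point $\pi$.

Let $a\geq0$ be the maximal gain for this $\pi$. For $y\in V$, set
\[
u(y)=\min\{f(y_0)+\ell_\pi(c):c=(y_0,\dots,y_n),\ y_n=y\}.
\]
Then $f-a\leq u\leq f$ and $|u(y)-u(z)|\leq\ell_\pi(y,z)\leq d(y,z)$. A chain of maximal gain satisfies
\[
u(y_n)\geq f(y_n)-a=f(y_0)+\ell_\pi(c)\geq u(y_0)+\ell_\pi(c).
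\]
So $u$ increases along each of its steps by exactly the cost of the step. Therefore
\begin{equation}\label{eq:speed}
u(y_j)-u(y_i)\geq\eps\sum_{i\leq l<j}d(y_l,y_{l+1})\qquad(i<j)
\end{equation}
for $\pi$-almost every chain.

We claim that $a\leq\delta$. Let $\mathcal B'$ be a Vitali subfamily of $\{B\in\mathcal B:r_B\pi_B<3m(B)\}$. Since $f$ is $1$-Lipschitz, the gain of a chain is at most the total length of those steps that have both ends in $3B$ for some $B\in\mathcal B'$. Apply \eqref{eq:speed} to the first and last points of the chain in $3B$. This shows that the steps belonging to one $B$ have total length at most $6r_B/\eps$. Integration against $\pi$ gives
\[
\Lambda a\leq\sum_{B\in\mathcal B'}6r_B\pi_B/\eps\leq18m(Y)/\eps,
\]
which proves the claim.

For each chain $c$, let $c(t)$ be a point of $c$ that minimizes $|u-t|$. Let $\lambda_t$ be the image of $\pi$ under $c\mapsto c(t)$. Suppose that $B\in\mathcal B$ and that $u$ is not $\eps$-Lipschitz on $B\cap V$. Then $\pi_B\geq2m(B)/r_B$. If $|t-u(x_B)|\leq r_B$ and a chain of maximal gain contains a point $y\in3B$, then \eqref{eq:speed} gives $\eps d(y,c(t))\leq2|u(y)-t|\leq8r_B$. Hence
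\begin{equation}\label{eq:discrete}
\lambda_t(\overline B(x_B,11r_B/\eps))\geq2m(B)/r_B\qquad\text{if }|t-u(x_B)|\leq r_B .
\end{equation}

Now let $V$ increase to a countable dense set $D$, and let $\mathcal B$ increase to the family of all balls of positive measure with center in $D$ and rational radius. Along a subsequence, the corresponding functions $u_n$ converge on $D$. The limit extends to a $1$-Lipschitz function $u$ on $Y$ with $|u-f|\leq\delta$. For each $t$, let $\lambda_t$ be a weak cluster point of the corresponding measures along this subsequence.

Suppose that $m(B(x,r))>0$ and that $u$ is not $\eps$-Lipschitz on $B(x,r)$. Choose $x_B\in D$ with $d(x,x_B)<r/2$ and a rational $r_B\in[3r/2,2r]$. Then $B\supset B(x,r)$. For all large $n$, the function $u_n$ is not $\eps$-Lipschitz on its domain in $B$, and $|u(x)-u_n(x_B)|\leq r_B$. Since the ball in \eqref{eq:discrete} is closed, that inequality passes to the limit with $t=u(x)$. This gives the required estimate.
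\end{proof}

\subsection{Guarded sets}
In this subsection and the next two, $w$ is a weight and $m=w\mu$. Unless stated otherwise, constants depend only on $X$ and $C_w$. Set
\begin{equation}\label{eq:zeta}
\zeta_k(x)=\frac{m(B(x,r_k))}{r_k}\simeq r_k^s\inf_{B(x,r_k)}w,\qquad
\Theta_k(\nu,x)=\frac{\nu(B(x,r_k))}{\zeta_k(x)} .
\end{equation}
By doubling, $\zeta_j(y)\simeq\zeta_k(x)$ whenever $|j-k|$ and $d(x,y)/r_k$ are bounded.

Let $0<\tau\leq1$. A measure $\nu$ \emph{$\tau$-guards a set $A$ from level $k$} if, for all $x\in A$ and $j\geq k$,
\[
\Theta_j(\nu,x)\geq\tau\qquad\text{or}\qquad\Theta_i(\nu,x)\geq1\ \text{ for some }k\leq i<j .
\]
That is, the density cannot drop below $\tau$ before it has reached $1$. The property involves only $\nu|_{N_{r_k}(A)}$ and is preserved when $\nu$ increases. It implies $\Theta_k\geq\tau$ on $A$. The points of $A$ with $\Theta_k<1$ are also $\tau$-guarded from level $k+1$.

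\begin{lemma}\label{lem:guard}
Let $K\subset X$ be compact and $\Omega=N_{2r_k}(K)$. Let $u\colon\Omega\to\R$ be continuous, $h\colon\Omega\to[0,\infty)$ Borel and $L\geq1$. Let $\lambda_t$, $t\in\R$, be measures on $X$ of mass at most $\Lambda$. Suppose that every ball $B=B(x,r)$ with $x\in K$ and $r\leq2r_k$ satisfies
\[
\text{\textup{(a)}}\ \ \diam u(B)\leq r\inf_Bh\qquad\text{or}\qquad\text{\textup{(b)}}\ \ \lambda_{u(x)}(LB)\geq\frac{m(B)}{Lr}.
\]
Let $0<\alpha\leq1$. Then each set $K\cap u^{-1}(t)$ is $\tau$-guarded from level $k$ by a measure $\nu_t$, where $\tau>0$ depends only on $\alpha$, $L$, $X$ and $C_w$, and
\[
\nu_t(X)\leq\alpha\Lambda+\phi(t),\qquad\int_\R\phi\,dt\leq C\int_\Omega h\,dm
\]
for a Borel function $\phi\geq0$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the balls $B=B(x,r_j)$, with $x\in K$ and $j\geq k$, such that $2B$ satisfies (a). Let $\mathcal F'$ be a Vitali subfamily, and let $I_B$ be the smallest closed interval containing $u(2B)$. Define
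\[
\nu_t=\alpha\lambda_t+\sum_{B\in\mathcal F'}\chi_{I_B}(t)\,r_B^{-1}\,m|_{3B},
\]
and let $\phi(t)$ be the mass of the sum over $\mathcal F'$. Then
\[
\int_\R\phi\,dt\leq2\sum_{B\in\mathcal F'}m(3B)\inf_Bh\leq C\int_\Omega h\,dm .
\]

Let $x\in K\cap u^{-1}(t)$. Let $j_*$ be the first level $j\geq k$ with $\Theta_j(\nu_t,x)\geq1$, or $j_*=\infty$ if there is none. If $B(x,r_j)\in\mathcal F$, then $x\in2B$ for some $B\in\mathcal F'$ of level $l\in[k,j]$. In that case $t\in I_B$ and $B(x,r_l)\subset3B$, so $j_*\leq l\leq j$. Thus $B(x,2r_j)$ satisfies (b) whenever $k\leq j<j_*$.

Fix $n$ with $2^n\geq2L$, and consider a level $j$ with $k\leq j\leq j_*$. If $j+n<j_*$, then (b) gives $\nu_t(B(x,r_j))\geq\alpha\zeta_{j+n}(x)/(2L)$. Otherwise $j_*\leq j+n$ and $\nu_t(B(x,r_j))\geq\zeta_{j_*}(x)$. In both cases doubling yields $\Theta_j(\nu_t,x)\geq\tau$.
\end{proof}

\begin{lemma}\label{lem:sphere}
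There is $\tau_0>0$ such that for every $z\in X$ and $k\geq0$ there are an open set $W$ and a measure $\omega$ with
\[
B(z,2r_k)\subset W\subset B(z,4r_k),\qquad\omega(X)=\omega(B(z,5r_k))\leq\zeta_k(z),
\]
and such that $\omega$ $\tau_0$-guards $\partial W$ from level $k+1$.
\end{lemma}

\begin{proof}
Write $r=r_k$. Apply Lemma \ref{lem:flat} with $Y=\overline B(z,5r)$, $f=d(z,\cdot)$ and $\delta=r/2$. Then Lemma \ref{lem:guard} applies at level $k+1$ with $K=\overline B(z,4r)$, $h=2\eps$ and $L=23/\eps$. For some $t\in[5r/2,7r/2]$ we have
\[
\nu_t(X)\leq(36\alpha/\eps+C\eps)\,m(Y)/r .
\]
This is at most $\zeta_k(z)$ if first $\eps$ and then $\alpha$ are chosen small, depending only on $X$ and $C_w$. Take $W=\{x\in B(z,5r):u(x)<t\}$ and $\omega=\nu_t|_{B(z,5r)}$, and note that $\partial W\subset K\cap u^{-1}(t)$.
\end{proof}

\subsection{Removing concentrations}
As in the usual density estimate for minimal surfaces, we replace a heavy piece of a surface by a sphere around it. The spheres are those of Lemma \ref{lem:sphere}.

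\begin{lemma}\label{lem:surgery}
Let a compact set $A$ be $\tau$-guarded from level $k_0$ by a finite measure $\nu$. Then there are an open set $V$ and a compact set $T$, both contained in $N_{9r_{k_0}}(A)$, with the following properties.
\begin{enumerate}
\item[(i)] $(A\setminus V)\cup\partial V\subset T$.
\item[(ii)] $\int_{T\setminus A}w\,d\Ha\leq C_1\nu(X)$, where $C_1$ depends only on $X$ and $C_w$.
\item[(iii)] Let $x\in X$ and $k\geq k_0$. If the balls $B(x_i,r_{k_i})$ are disjoint, with $x_i\in T\cap B(x,r_k)$ and $k_i\geq k$, then $\sum_i\zeta_{k_i}(x_i)\leq C(\tau)\zeta_k(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\tau\leq\tau_0$. Starting from $S_{k_0}=A$ and $\nu_{k_0}=\nu$, we construct compact sets $S_k$ and measures $\nu_k$ such that, from level $k$, the measure $\nu_k$ $\tau$-guards $S_k$ and $\tau_0$-guards $S_k\setminus A$.

Let $Z_k$ be a maximal subset of $\{x\in S_k:\Theta_k(\nu_k,x)\geq1\}$ with mutual distances at least $2r_k$. It is finite. For $z\in Z_k$, let $W_{k,z}$ and $\omega_{k,z}$ be given by Lemma \ref{lem:sphere}. Put $V_k=\bigcup_{z\in Z_k}W_{k,z}$, $S_k'=S_k\setminus V_k$, and
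\[
S_{k+1}=S_k'\cup\bigcup_{z\in Z_k}\partial W_{k,z},\qquad
\nu_{k+1}=\nu_k|_{N_{r_{k+1}}(S_k')}+\sum_{z\in Z_k}\omega_{k,z} .
\]
By maximality, $\Theta_k(\nu_k,\cdot)<1$ on $S_k'$. So the guarding properties pass to level $k+1$.

The balls $B(z,r_k)$, $z\in Z_k$, are disjoint from each other and from $N_{r_{k+1}}(S_k')$, and $\omega_{k,z}(X)\leq\nu_k(B(z,r_k))$. Consequently
\begin{equation}\label{eq:move}
\nu_{k+1}(D)\leq\nu_k(N_{6r_k}(D))\qquad\text{for all Borel sets }D.
\end{equation}
In particular $\nu_k(X)\leq\nu(X)$. We also have
\begin{equation}\label{eq:up}
\nu_{k+1}(B(x,32r_k))\leq C\zeta_k(x)\qquad(x\in X).
\end{equation}
Indeed, only boundedly many $\omega_{k,z}$ charge this ball, and its intersection with $N_{r_{k+1}}(S_k')$ is covered by boundedly many balls $B(y,r_k)$ with $y\in S_k'$.

Set $V=\bigcup_kV_k$ and $T=\bigcap_k\overline{\bigcup_{j\geq k}S_j}$. The sets $V_k$ and $S_{k+1}$ lie within distance $4r_k$ of $S_k$. Hence $V\cup T\subset N_{9r_{k_0}}(A)$, and each point of $T$ is within $8r_k$ of a point of $S_k$. Thus
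\begin{equation}\label{eq:low}
\nu_k(B(x,9r_k))\geq c\,\tau\,\zeta_k(x)\qquad(x\in T,\ k\geq k_0).
\end{equation}
Here $\tau$ can be replaced by $\tau_0$ if $\dist(x,A)>8r_k$.

(i) A point of $S_k\setminus V$ stays in all later $S_j$ and so belongs to $T$. This covers $A\setminus V$ and the points of $\partial V$ that lie in some $\overline{V_k}$. Any other point of $\partial V$ is a limit of points of $V_k$, and hence of $S_k$, along a sequence $k\to\infty$. So it too belongs to $T$.

(ii) Let $\eta>0$ and $D=T\setminus N_\eta(A)$. For $8r_k<\eta$, let $D_k$ be a maximal $r_k$-separated subset of $D$. By \eqref{eq:zeta}, by \eqref{eq:low} with $\tau_0$, and by bounded overlap,
\[
\sum_{x\in D_k}r_k^s\inf_{B(x,r_k)}w\leq C\nu(X).
\]
Let $n_k(\lambda)$ be the number of these balls on which $\inf w>\lambda$. As $w$ is lower semicontinuous, any compact subset of the $\sigma$-compact set $D\cap\{w>\lambda\}$ is covered by such balls once $k$ is large. Therefore
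\[
\Ha(D\cap\{w>\lambda\})\leq\liminf_{k\to\infty}(2r_k)^sn_k(\lambda).
\]
Integrate in $\lambda$, apply Fatou's lemma and let $\eta\to0$.

(iii) We may assume that the family is finite. Put $j_i=k_i+5$ and $U_j=\bigcup_{j_i\geq j}B(x_i,12r_j)$. Then
\[
N_{6r_j}(U_{j+1})\subset\bigcup_{j_i>j}B(x_i,12r_j).
\]
If $j_i=j$, then $d(x_i,x_l)\geq32r_j$ for all $l\neq i$, so $B(x_i,12r_j)$ is disjoint from the other balls forming $U_j$. By \eqref{eq:move} and \eqref{eq:low},
\[
\nu_j(U_j)\geq\nu_{j+1}(U_{j+1})+c\,\tau\sum_{j_i=j}\zeta_j(x_i).
\]
Summing over $j\geq k+5$ and using \eqref{eq:up}, we get
\[
c\,\tau\sum_i\zeta_{j_i}(x_i)\leq\nu_{k+5}(B(x,2r_k))\leq C\zeta_k(x).
\]
Since $\zeta_{j_i}(x_i)\simeq\zeta_{k_i}(x_i)$, this proves (iii).
\end{proof}

\subsection{Filling in the thin parts}
A porous set can be enlarged to a regular set of larger dimension by placing Cantor sets in its holes \cite{MS,JJKRRS}. Here the dimension must stay the same, so we use only a sparse family of holes.

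\begin{lemma}\label{lem:hull}
Let $T$ be a compact set with property \textup{(iii)} of Lemma \ref{lem:surgery}, and let $b>1$ and $\eta>0$. There is a compact $s$-regular set $T'$ with $T\subset T'\subset N_\eta(T)$ and $\int_{T'\setminus T}w^{1/b}\,d\Ha<\eta$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $T$ and $w$, and all levels are at least $k_0$. By \eqref{eq:zeta}, the families in (iii) satisfy
\begin{equation}\label{eq:pack}
\sum_ir_{k_i}^s\leq Cr_k^s .
\end{equation}
So for $j\geq k$, the set $T\cap B(x,r_k)$ is covered by $C(r_k/r_j)^s$ balls of radius $r_j$. This gives
\[
\Ha(T\cap B(x,r_k))\leq Cr_k^s,\qquad\mu(N_{r_j}(T)\cap B(x,r_k))\leq Cr_jr_k^{Q-1}.
\]
By the second estimate, every ball $B=B(x,r_k)$ contains a ball $B^\circ$ of radius $cr_k$ with $\dist(B^\circ,T)\geq cr_k$.

For each $k$, fix a maximal $r_k$-separated subset of $T$. We call the balls of radius $r_k$ around its points \emph{net balls}. Given $n$, we select a family $\mathcal F_n$ of net balls by going through the levels $n,n-1,\dots,k_0$. A net ball $B$ is selected if $\sum r_{B'}^s<r_B^s$, where the sum is over the already selected balls $B'$ with $r_{B'}<r_B$ and $x_{B'}\in2B$. Let
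\[
\sigma_n^k=\sum_{B\in\mathcal F_n,\ r_B\leq r_k}r_B^s\,\delta_{x_B}.
\]
By construction, $\sigma_n^k(2B)\geq r_k^s$ for each net ball $B$ of level $k\leq n$.

We also have $\sigma_n^k(B(x,r_k))\leq Cr_k^s$ for all $x\in X$. To see this, take a Vitali subfamily of the balls contributing to the left side. For each of its members $B$, the smaller selected balls centered in $2B$ contribute less than $r_B^s$, and there are only boundedly many of radius $r_B$. Now apply \eqref{eq:pack}.

Pass to a subsequence along which $\mathcal F_n$ stabilizes at each level, to a family $\mathcal F$, and $\sigma_n^{k_0}$ converges weakly. Define $\sigma^k$ from $\mathcal F$ in the same way as $\sigma_n^k$ from $\mathcal F_n$. Then $\sigma_n^k\to\sigma^k+\sigma^\infty$ for every $k$, where $\sigma^\infty$ is a nonnegative measure on $T$ that does not depend on $k$. In the limit,
\begin{align}
(\sigma^k+\sigma^\infty)(B(x,r_k))&\leq Cr_k^s&&(x\in X),\label{eq:sup}\\
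(\sigma^k+\sigma^\infty)(\overline B(x,3r_k))&\geq r_k^s&&(x\in T).\label{eq:slow}
\end{align}
By \eqref{eq:sup}, $\sigma^\infty\leq C\Ha|_T$ and $\sum_{B\in\mathcal F}r_B^s<\infty$.

For $B\in\mathcal F$, let $P_B\subset B^\circ$ be given by Lemma \ref{lem:cantor} with $h=w^{1/b}$. Write $w_B=\inf_Bw$. Then $\int_{P_B}w^{1/b}\,d\Ha\leq Cr_B^sw_B^{1/b}$. Let $\lambda>0$, and let $\mathcal F'$ be a Vitali subfamily of $\{B\in\mathcal F:w_B>\lambda\}$. By \eqref{eq:sup} and (iii),
\[
\sum_{B\in\mathcal F,\ w_B>\lambda}r_B^s\leq C\sum_{B\in\mathcal F'}r_B^s\leq\frac C\lambda\sum_{B\in\mathcal F'}\frac{m(B)}{r_B}\leq\frac C\lambda .
\]
As $b>1$, it follows that $\sum_{B\in\mathcal F}r_B^sw_B^{1/b}<\infty$. So for $k_1$ large, the compact set
\[
T'=T\cup\bigcup\{P_B:B\in\mathcal F,\ r_B\leq r_{k_1}\}
\]
lies in $N_\eta(T)$ and satisfies the integral bound.

It remains to check regularity. If $0\leq r<r_B$ and $\dist(x,P_B)\leq r$, then $d(x,x_B)\leq2r_B$ and $cr_B\leq\dist(x,T)+r\leq3r_B$. For given $x$ and $r$, only boundedly many net balls satisfy these conditions. Taking $r=0$ shows that the sets $P_B$ have bounded overlap. Taking $r=r_k$ shows that those with $r_B>r_k$ contribute at most $Cr_k^s$ to $\Ha(T'\cap B(x,r_k))$. The same bound holds for $T$ and, by \eqref{eq:sup}, for the remaining $P_B$. This is the upper estimate.

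For $x\in T$ and $k\geq k_1$, bounded overlap and \eqref{eq:slow} give $\Ha(T'\cap B(x,4r_k))\geq cr_k^s$. For $x\in P_B$, the lower estimate follows from Lemma \ref{lem:cantor} if $r\leq2r_B$, and from the inclusion $B(x,r)\supset B(x_B,r/2)$ otherwise.
\end{proof}

\subsection{Construction of the surface}

\begin{proof}[Proof of Proposition \ref{prop:surface}]
After adding a small constant we may assume that $\inf_G\rho>0$. Then $\int_S\rho\,d\Ha<\infty$ implies $\Ha(S)<\infty$. Extend $\rho$ by zero, and take $w_0$, $v$ and $b$ from Lemma \ref{lem:weights} with $q=p^*$. Fix $0<\eta<1/4$ and put $g=\lip f+\eta$. Choose $0<\eps<1$ with $\eps\int_Ggw_0\,d\mu\leq\eta$. The constants $C$ below do not depend on $\eta$ or $j$.

Equip $G$ with the metric
\[
d'(x,y)=|f(x)-f(y)|+\eta\,d(x,y).
\]
Its completion $Y$ is the closure of the graph of $f$ in $X\times[0,1]$, so it is compact. Apply Lemma \ref{lem:flat} to $Y$, $f$ and the measure $(w_0+v)\mu|_G$, with $\delta=\eta$. Restrict $u$ to $G$, and push the measures $\lambda_t$ forward by the $\eta^{-1}$-Lipschitz projection $Y\to X$. In the original metric we have $\lip u\leq g$. Also $u\leq\eta$ on $E$ and $u\geq1-\eta$ on $F$.

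Write $G$ as a locally finite union of compact sets $K_j$, $j\geq1$, with no point in more than two of them. Choose open sets $O_j$ with $K_j\subset O_j\subset\subset G$ that form a locally finite family in $G$. On $O_j$ we have $d'\leq L_jd$ for some $L_j\geq1$. Choose $0<\beta_j\leq1$ with $\beta_j\int_{K_j}gv\,d\mu\leq2^{-j}\eta$, and set
\[
w_j=w_0+\beta_jv,\qquad m_j=w_j\mu .
\]
The weights $w_j$ have a common constant $C_w$.

The functions $g_k(y)=\eta+\Lip(f|_{G\cap B(y,4r_k)})$ are Borel and decrease to $g$. For large $k$ they are bounded near $K_j$. So we can choose $k_j$ with
\[
N_{10r_{k_j}}(K_j)\subset O_j,\qquad10L_jr_{k_j}\leq\eta,
\]
and
\[
\int_{N_{2r_{k_j}}(K_j)}g_{k_j}\,dm_j\leq\int_{K_j}g\,dm_j+2^{-j}\eta .
\]
For $x\in K_j$ and $r\leq2r_{k_j}$, the ball $B(x,r)$ lies in the $d'$-ball with center $x$ and radius $L_jr$. The alternative of Lemma \ref{lem:flat} for the latter ball gives the hypothesis of Lemma \ref{lem:guard} for $K_j$, $k_j$ and $w_j$, with $h=2\eps g_{k_j}$ and $L=23L_j/(\eps\eta)$. Apply that lemma with $\alpha\Lambda\leq2^{-j}\eta$. We obtain measures $\nu_{j,t}$ that $\tau_j$-guard $K_j\cap u^{-1}(t)$ from level $k_j$, and
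\[
\sum_j\nu_{j,t}(X)\leq\eta+\phi(t),\qquad
\int_\R\phi\,dt\leq C\eps\sum_j\Big(\int_{K_j}g\,dm_j+2^{-j}\eta\Big)\leq C\eta .
\]
By this and \eqref{eq:coarea}, there is $t\in(2\eta,1-2\eta)$ such that
\begin{equation}\label{eq:goodt}
\int_{u^{-1}(t)}\rho\,d\Ha+C_1\sum_j\nu_{j,t}(X)\leq\frac1{1-4\eta}\Big(\int_G\rho g\,d\mu+C\eta\Big).
\end{equation}

Let $A_j=K_j\cap u^{-1}(t)$. Lemma \ref{lem:surgery}, applied to $A_j$ with the weight $w_j$, provides sets $V_j$ and $T_j$. Since $\rho^b\leq w_j/\beta_j$, Lemma \ref{lem:hull} provides compact $s$-regular sets $T_j'$ with
\[
T_j\subset T_j'\subset N_{10r_{k_j}}(A_j),\qquad\int_{T_j'\setminus T_j}\rho\,d\Ha\leq2^{-j}\eta .
\]
On $V_j\cup T_j'\subset O_j$ we have $|u-t|\leq\eta$, so these sets do not meet $E\cup F$. Put
\[
S=\bigcup_jT_j',\qquad U=\{u<t\}\cup\bigcup_jV_j .
\]
The unions are locally finite in $G$. Hence $S$ is closed in $G$ and satisfies \eqref{eq:regular}. A point of $G\cap\partial U$ lies in some $\partial V_j$ or in some $A_j\setminus V_j$, and therefore in $S$. It follows that $G\setminus S$ is the disjoint union of the open sets $U\setminus S\supset E$ and $G\setminus(\overline U\cup S)\supset F$.

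Finally, $\rho\leq w_j$ and Lemma \ref{lem:surgery} (ii) show that $\int_S\rho\,d\Ha$ exceeds the left side of \eqref{eq:goodt} by at most $\eta$. In particular $S\in\Greg$. Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

By Lemma \ref{lem:cap}, it suffices to bound $(\modd_{p^*}\Gth)^{1/p^*}$ by $\kappa_QM^{-1/p}$ whenever $M=\modd_p\Gamma_n>0$. Fix such an $n$. We begin with a special case of the duality between modulus and measures on paths, due to Ambrosio, Di Marino and Savar\'e \cite{ADS} for $p>1$.

\begin{lemma}
There are a Borel probability measure $\pi$ on $\Gamma_n$ and a nonnegative function $\theta\in L^1(X)$ with $\|\theta\|_{p^*}\leq M^{-1/p}$, such that
\[
\int\int_\gamma h\,ds\,d\pi(\gamma)=\int_Xh\theta\,d\mu
\]
for all Borel functions $h\geq0$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the convex set of nonnegative $h\in C_c(X)$ with $\|h\|_p\leq1$. For $h\in\mathcal C$, the function $\gamma\mapsto\int_\gamma h\,ds$ is lower semicontinuous on the compact set $\Gamma_n$. Its minimum is at most $M^{-1/p}$, by the definition of modulus. The minimax theorem \cite{Sion} gives
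\[
\min_\pi\sup_{h\in\mathcal C}\int\int_\gamma h\,ds\,d\pi=\sup_{h\in\mathcal C}\min_\pi\int\int_\gamma h\,ds\,d\pi\leq M^{-1/p}.
\]
For a minimizing $\pi$, the finite measure $A\mapsto\int\int_\gamma\chi_A\,ds\,d\pi$ therefore has a density $\theta$ as claimed.
\end{proof}

Let $\pi[A]$ be the outer $\pi$-measure of the paths that meet $A$. Such a path has length at least $t$ in $N_t(A)$ if $t\leq\dist(E,F)$, and at least $2t$ if $t\leq\dist(A,E\cup F)$. Thus
\begin{align}
\pi[B(x,r)]&\leq Cr^s\M\theta(x)&&\text{if }r\leq\dist(E,F),\label{eq:flux1}\\
\pi[A]&\leq\frac1{2t}\int_{N_t(A)}\theta\,d\mu&&\text{if }0<t\leq\dist(A,E\cup F).\label{eq:flux2}
\end{align}
Let $\theta_\delta(x)$ be the supremum of $(\diam D)^{-Q}\int_D\theta\,d\mu$ over open sets $D\ni x$ with $\diam D<\delta$. Set $\theta^*=\lim_{\delta\to0}\theta_\delta$. These functions are Borel, and $\theta^*\leq C\M\theta$.

\begin{lemma}\label{lem:finite}
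We have $\theta^*\leq\theta$ almost everywhere. Moreover, every $S\in\Gamma^*$ satisfies
\[
\pi[S\cap\{\theta^*<\infty\}]\leq\kappa_Q\int_S\theta^*\,d\Ha .
\]
\end{lemma}

\begin{proof}
Let $\lambda>0$ and $A=\{\theta^*>\lambda>\theta\}$, and let $O\supset A$ be open. The closed sets $D\subset O$ with $\diam D<\delta$ and $\int_D\theta\,d\mu>\lambda(\diam D)^Q$ cover $A$ finely. By \cite[2.8.6]{Federer}, they contain a disjoint sequence $(D_i)$ such that for every $l$ the set $A\setminus\bigcup_{i\leq l}D_i$ is covered by sets of diameters at most $5\diam D_i$, $i>l$. We have $\lambda\sum_i(\diam D_i)^Q\leq\int_O\theta\,d\mu<\infty$. Letting $l\to\infty$ and $\delta\to0$ gives $\lambda\mu(A)\leq\int_O\theta\,d\mu$. Hence $\lambda\mu(A)\leq\int_A\theta\,d\mu$, which forces $\mu(A)=0$.

Next let $A$ be a set at positive distance from $E\cup F$ on which $\theta_\delta\leq\lambda$. Suppose that $A'\subset A$ and $\diam A'\leq a$, where $a>0$ is small. For $t=a/(2s)$ we have $\diam N_t(A')\leq Qa/s$, so \eqref{eq:flux2} gives
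\[
\pi[A']\leq\frac sa\,\lambda\Big(\frac{Qa}s\Big)^Q=\kappa_Q\lambda a^s .
\]
Summing over covers yields $\pi[A]\leq\kappa_Q\lambda\Ha(A)$. For every $\eps>0$, the set $S\cap\{\theta^*<\infty\}$ is a countable disjoint union of Borel sets $A$ of this kind with $\lambda\leq\theta^*+\eps$ on $A$. As $\Ha(S)<\infty$, the claim follows.
\end{proof}

Thickness prevents the paths from crossing $S$ only where $\theta^*=\infty$.

\begin{lemma}\label{lem:thick}
If $S\in\Gth$ and $\int_S\M\theta\,d\Ha<\infty$, then $\pi$-almost every path meets $S\cap\{\M\theta<\infty\}$.
\end{lemma}

\begin{proof}
Let $\Gamma'\subset\Gamma_n$ be the Borel family of paths that do not. The Borel function
\[
c(\gamma)=\liminf_{k\to\infty}r_k^{-s}\Ha(S\cap N_{r_k}(|\gamma|))
\]
is positive on $\Gamma_n$. Let $S_j=S\cap\{\M\theta>j\}$. The set $S\setminus S_j$ is closed in $G$, so each $\gamma\in\Gamma'$ is at positive distance from it. For these paths we may therefore replace $S$ by $S_j$ in the definition of $c(\gamma)$. Fatou's lemma, Fubini's theorem and \eqref{eq:flux1} give
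\[
\int_{\Gamma'}c\,d\pi\leq\liminf_{k\to\infty}r_k^{-s}\int_{S_j}\pi[B(x,r_k)]\,d\Ha(x)\leq C\int_{S_j}\M\theta\,d\Ha .
\]
The right side tends to zero as $j\to\infty$. Hence $\pi(\Gamma')=0$.
\end{proof}

By Lemmas \ref{lem:finite} and \ref{lem:thick}, every $S\in\Gth$ satisfies $\int_S\M\theta\,d\Ha=\infty$ or $\kappa_Q\int_S\theta^*\,d\Ha\geq1$. So $\kappa_Q\theta^*+\eps\M\theta$ is admissible for $\Gth$ for every $\eps>0$. Its $L^{p^*}$-norm is at most $(\kappa_Q+C\eps)M^{-1/p}$, and Theorem \ref{thm:upper} follows. \qed

\section{Examples}\label{sec:examples}

\subsection{The lower constant}
Let $N\geq2$ and $Z=\{1,\dots,N\}^{\mathbb N}$, with the uniform product measure $P$. Put $\ell_k=N^{-k/s}$, so that a cylinder of length $k$ has measure $\ell_k^s$. On $X=[0,1]\times Z$, set $d((t,a),(t',a))=|t-t'|$. For $a\neq a'$ with longest common prefix of length $k$, set
\begin{equation}\label{eq:metric}
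d((t,a),(t',a'))=\max\{|t-t'|,\ \ell_k+\phi_k(t)+\phi_k(t')\},
\end{equation}
with functions $\phi_k\geq0$ to be specified. Let $G=X$, $E=\{0\}\times Z$ and $F=\{1\}\times Z$.

First take $\phi_k=0$. Then $X$ is compact and $Q$-regular, and covering it by boxes of diameter $\ell_k$ shows that $\mu(X)\leq1$. Every separating set projects onto $Z$, so it has $\Ha$-measure at least $1$. Thus the constant $1$ is admissible for both $\Gamma$ and $\Gamma^*$, and the lower bound in \eqref{eq:main} is attained.

\subsection{The upper constant}
Now let $L=\kappa_Q^{1/s}$, take $N$ with $N^{1/s}\geq1+L$, and put $\phi_k(t)=\dist(t,L\ell_k\mathbb Z)$.

To check the triangle inequality, we compare the second entry in \eqref{eq:metric} with the route through a third point $(t'',a'')$. If $a''$ differs from $a$ among the first $k$ letters, this route has length at least $\ell_{k-1}\geq(1+L)\ell_k$, which suffices. Otherwise $a''$ has a longest common prefix of length exactly $k$ with $a$ or with $a'$, and we use that $\phi_k$ is $1$-Lipschitz. The new metric is biLipschitz equivalent to the previous one. So $X$ is $Q$-regular, and the slices $\{t\}\times Z$, $0<t<1$, belong to $\Greg$.

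Let $\mu_0=dt\times P$. We claim that each compact set $D\subset X$ of diameter $\delta$ satisfies
\begin{equation}\label{eq:isodiam}
\mu_0(D)\leq(\kappa_Q^{-1}+N^{-1})\,\delta^Q .
\end{equation}
We may assume that the projection of $D$ to $Z$ has more than one point. Let $k$ be the length of the smallest cylinder containing it, so that $\delta\geq\ell_k$. If $\delta>L\ell_k$, then $\mu_0(D)\leq\delta\ell_k^s\leq\delta^Q/\kappa_Q$.

Suppose that $\delta\leq L\ell_k$. Let $I_i$ be the set of $t$-coordinates of the points of $D$ over the $i$th subcylinder. By \eqref{eq:metric}, we have $\phi_k\leq(\delta-\ell_k)/2$ on $I_i$ for all but at most one $i$. Since $I_i$ lies in one period of $\phi_k$, these sets have measure at most $\delta-\ell_k$. Hence
\[
\mu_0(D)\leq\ell_k^s(\delta-\ell_k)+\ell_k^s\delta/N .
\]
As $\max_{0\leq y\leq1}y^s(1-y)=1/\kappa_Q$, this proves \eqref{eq:isodiam}. Consequently $\mu\geq\lambda\mu_0$, where $\lambda=(\kappa_Q^{-1}+N^{-1})^{-1}$.

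For $\eps>0$ and $j\in\mathbb N$, the set $\{t:\phi_k(t)\geq\eps\ell_k\text{ for all }k\geq j\}$ has no density points. So $\liminf_k\phi_k(t)/\ell_k=0$ for almost every $t$. For such $t$, covering by cylinders shows that $\Ha\leq P$ on the slice $\{t\}\times Z$.

It follows that $\int\rho\,d\mu_0\geq1$ whenever $\rho$ is admissible for $\Greg$. The segments $[0,1]\times\{a\}$ give the same inequality when $\rho$ is admissible for $\Gamma$. By H\"older's inequality, the product in \eqref{eq:main} is at least $\lambda^{1/p}\lambda^{1/p^*}=\lambda$. This tends to $\kappa_Q$ as $N\to\infty$.

\subsection{The hypotheses}
The example in \cite[Section 6]{LR} shows that $\Greg$ cannot be replaced by $\Gamma^*$ in general. Both halves of Ahlfors regularity are needed as well. In the next two examples $Q=2$ and $G=X$.

Let $X$ be the rectangle $[-1,1]\times[0,1]$ with the segment $\{0\}\times[0,1]$ collapsed to a point, and let $E$ and $F$ be its vertical sides. The lower mass bound holds, and $\modd_p\Gamma>0$. All segments $[0,a]\times\{y\}$ with $0<a<1$ belong to $\Greg$, and no integrable function is admissible for all of them. So the upper bound in \eqref{eq:main} fails.

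Let $X\subset\R^2$ be the unit square together with the outer semicircle joining its upper corners, and let $E$ and $F$ be the vertical sides. The upper mass bound holds. Every $S\in\Greg$ meets the semicircle in positive length, while the semicircle has zero $\mu$-measure. So $\modd_{p^*}\Greg=0$, and the lower bound in \eqref{eq:main} fails.

\end{document}
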